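\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\let\div\relax
\DeclareMathOperator{\div}{\mathsf{div}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\nab}{\nabla}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\title{Uniqueness beyond shock formation for Coulomb repulsion\\ with nonlinear mobility}
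\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the conservation law $\p_tu-\div(u^m\nab\g\ast u)=0$ on the torus of dimension $d\ge2$, where $\g$ is the Coulomb kernel and $m\neq1$. Without symmetry, the known uniqueness criterion covers only continuous solutions. We prove that a positive classical solution whose gradient blows up at the Burgers rate has a unique entropy continuation past the singular time. No assumption is made on the order of degeneracy of the singularity, nor on the number of shocks that it creates. We also prove uniqueness for all times in a class of small but arbitrarily steep data, which contains open sets of smooth data producing shocks. Both results come from a scale-invariant bound on the total variation, obtained by following the normals to the level sets through the mergers of shocks.
\end{abstract}

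\tableofcontents

\section{Introduction}

\subsection{Context}

A population that is pushed by its own Coulomb field, with a mobility depending on the local density, is described by
\begin{equation}\label{eq:PDE}
\begin{cases}
\p_tu-\div(u^m\nab\g\ast u)=0,\quad (t,x)\in(0,\infty)\times\T^d,\\
u|_{t=0}=u_0,
\end{cases}
\qquad -\Delta\g=\delta_0-1 .
\end{equation}
Throughout, $d\ge2$, $m>0$ and $m\ne1$. We set
\[
f(u)=u^m,\qquad K=-\nab\g,\qquad b=K\ast u,\qquad \sigma=\sgn(m-1).
\]
Since $\div b=u-\bar u$, where $\bar u$ is the mean of $u$, the equation also reads
\begin{equation}\label{eq:noncons}
\p_tu+b\cdot\nab f(u)=-f(u)(u-\bar u).
\end{equation}
The level $\{u=\xi\}$ moves with velocity $f'(\xi)b$. Different levels can therefore collide, and shocks form. The field generated by a discontinuous density is in general only log-Lipschitz, which is not enough for the usual $BV$ and $L^1$ estimates. The question we address is whether the entropy condition still determines the solution once shocks have appeared.

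\subsection{Related works}

For $m=1$, bounded solutions are unique by the method of Yudovich \cite{Yu}, see \cite{LZ}. For $m\neq1$, Carrillo, G\'omez-Castro and V\'azquez \cite{CGV1,CGV2} treated radial solutions through a Hamilton--Jacobi equation for the mass.

The non-radial theory is due to Chodron de Courcel and Elbar \cite{CE}. They construct global entropy solutions and raise the question of their uniqueness. Their weak--strong principle requires a gradient in $L^{d,1}$, hence a continuous solution, and gives uniqueness for positive Lipschitz data until the gradient blows up. They also ask which regularity the equation propagates. For the closely related hyperbolic Keller--Segel model, existence was proved by Perthame and Dalibard \cite{PD}. Chodron de Courcel \cite{C} obtained $BV$ bounds for kernels $K\in BV$ and uniqueness for $K\in L^\infty\cap BV$. The Coulomb kernel belongs to neither class.

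Shocks coupled to a singular integral have been studied in one dimension for the Burgers--Hilbert equation, for a single shock \cite{BZ,KV} and for the interaction of two shocks \cite{BGGN}. For local scalar laws in several dimensions, Yin and Zhu \cite{YZ} construct the shock issued from a generic nondegenerate singularity. These works follow a prescribed pattern of shocks, whereas here the pattern is arbitrary.

We borrow three classical ideas. The first is the description of monotone solutions by sticky particles \cite{BG,Br,NS}. The second is the use of backward characteristics \cite{Da}. The third is the commutator structure of tangential derivatives in the theory of patches \cite{Ch,BC,BGLV}.

\subsection{Main results}

We use the notion of solution of \cite{CE}, with the initial datum attained strongly.

\begin{mydef}
A bounded function $u\ge0$ is an entropy solution of \eqref{eq:PDE} on $[0,T)$ if it is a weak solution, if $u(t)\to u_0$ in $L^1$ as $t\to0$ outside a null set of times, and if
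\[
\p_t\eta(u)+\div(q(u)b)\le \big(q(u)-\eta'(u)f(u)\big)(u-\bar u)
\]
in the sense of distributions, for all convex $\eta\in C^2$ and $q'=\eta'f'$.
\end{mydef}

All our data are bounded below by a positive constant. Entropy solutions conserve the mass and stay between $\inf u_0$ and $\sup u_0$ \cite[Proposition 3.1]{CE}. We measure regularity by the Morrey seminorm
\[
[u]_{\cM}:=\sup_{x\in\T^d,\ r>0} r^{1-d}\,|Du|(B_r(x)),
\]
which allows jumps across hypersurfaces. Our first theorem continues classical solutions through their first singularity.

\begin{thm}[Unique continuation past blow-up]\label{thm:cont}
Let $u_0\in C^2(\T^d)$ be positive, and let $[0,T_*)$ be the maximal interval on which \eqref{eq:PDE} has a Lipschitz solution. Assume that $T_*<\infty$ and
\begin{equation}\label{eq:typeI}
\sup_{t<T_*}\,(T_*-t)\|\nab u(t)\|_{L^\infty}<\infty .
\end{equation}
Then there is $\delta>0$ such that \eqref{eq:PDE} has exactly one entropy solution on $[0,T_*+\delta)$. It satisfies $\sup_t[u(t)]_\cM<\infty$, and $u(t)$ is discontinuous for every $t\in(T_*,T_*+\delta)$.
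\end{thm}

\begin{remark}
The rate \eqref{eq:typeI} is that of the Burgers equation. In the proof, it serves to show that the field is transversal to the level sets at the singular points. The singular set is otherwise arbitrary, and the singularity may be degenerate to infinite order.
\end{remark}

The next results concern data whose steep parts are compressed by the field. We fix $\gamma:=1/8$ once and for all.

\begin{mydef}\label{def:class}
Let $M\ge1$. A function $v\in C^1(\T^d)$ belongs to $\cC_M$ if $|v|\le M$ and there is a closed set $Z$ such that
\begin{enumerate}[label=\roman*.]
\item $|\nab v|\le M$ outside $Z$,
\item $-\sigma\,(K\ast v)\cdot\nab v\ge(1+|\nab v|)/M$ on $\{\dist(\cdot,Z)<1/M\}$,
\item on the same set, $\mathsf e:=\nab v/|\nab v|$ satisfies $|\mathsf e(x)-\mathsf e(x')|\le M\big(|x-x'|+|v(x)-v(x')|\big)^\gamma$.
\end{enumerate}
\end{mydef}

The constant $M$ does not control the size of $\nab v$ on $Z$. Note also that $\cC_M=-\cC_M$.

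\begin{thm}[Global uniqueness with shocks]\label{thm:global}
Let $\bar u>0$ and $M\ge1$. There are $\theta_0,C>0$, depending only on $d,m,\bar u,M$, with the following property. Let $u_0=\bar u+\theta v$, where $0<\theta\le\theta_0$ and $v\in\cC_M$ has mean zero. Then \eqref{eq:PDE} has exactly one entropy solution on $[0,\infty)$, and
\[
[u(t)]_\cM\le C\theta e^{-\bar u^mt}\quad\text{for all }t\ge0.
\]
If $\|\nab v\|_{L^\infty}\ge C\theta^{-2}$, then $u(t)$ is discontinuous for every $t\ge\bar u^{-m}$.
\end{thm}

For large amplitudes, we obtain a time of uniqueness which does not depend on the steepness.

\begin{prop}\label{prop:local}
There are $T,C>0$, depending only on $d,m,M$, such that every $u_0\in\cC_M$ with $u_0\ge1/M$ has exactly one entropy solution on $[0,T)$, and $[u(t)]_\cM\le C$. If $\bar t\le T/2$ and $\bar t\,\|\nab u_0\|_{L^\infty}\ge C$, then $u(t)$ is discontinuous for all $t\in(\bar t,T)$.
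\end{prop}

\begin{remark}
Take a smooth profile $v_*(x_1)$ with $-\sigma(K\ast v_*)\cdot\nab v_*>0$ on a slab. Add a uniformly small function $\chi(x_1)$ such that $\chi'v_*'\ge0$ in the slab and $|\chi'|\le1$ outside a smaller slab. Then compose with any diffeomorphism which is $C^2$-close to the identity. The result lies in $\cC_M$ with $M$ independent of $\chi$, although $\chi'$ may have arbitrarily many and arbitrarily high peaks. Moreover, every $v\in\cC_M\cap C^2$ has a $C^2$-neighbourhood contained in $\cC_{2M}$. Hence the last two results apply to nonempty open sets of smooth data of given mean which develop shocks.
\end{remark}

In all three statements, uniqueness holds among all entropy solutions. It comes from the following principle.

\begin{prop}[Weak--strong uniqueness with shocks]\label{prop:ws}
Let $u,v$ be entropy solutions on $[0,T)$ whose data take values in $[\lambda,1/\lambda]$, with $\lambda>0$. Assume that $u\in C([0,T);L^1)$ and $\sup_t[u(t)]_\cM\le N$. Then, for some $C=C(d,m,\lambda,N)$ and a.e.\ $t$,
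\[
\|u(t)-v(t)\|_{L^1}\le C\|u_0-v_0\|_{L^1}^{\exp(-Ct)} .
\]
\end{prop}

The real difficulty is to propagate $[u]_\cM$. One expects $\nab b$ to have a logarithmic singularity wherever two shocks meet at an angle, and there is no control on the number of these junctions. We rely on two observations.

First, normalize the normal $\om$ to the level sets by $b\cdot\om=1$. When levels merge, the normal to the resulting shock is the \emph{average} of their normals. Thus $\om$ is the average, over the jump, of a function $\Om$ on the graph of $u$ which does not see the mergers. We shall prove that $\Om$ is H\"older continuous.

Second, the jump increases along each generalized characteristic, and two neighbouring characteristics carry the same jump up to a short delay. Consequently $\om$, although discontinuous, is H\"older continuous \emph{in time average} along characteristics. This makes $\nab b$ square integrable along each of them, and closes the estimate on $\Om$.

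\subsection{Possible extensions}

We do not prove uniqueness for all smooth data and all times, nor that \eqref{eq:typeI} is generic. Our argument stops when a shock becomes tangent to the field or starts to absorb a rarefaction, and it does not cover vacuum. Treating these events is the natural next step.

\medskip
\textbf{Notations.} Balls are closed, $|I|$ is the length of an interval $I$, and $\fint_I$ is the average over $I$. When $I$ is a point, $\fint_I$ is the value at that point. A function is called discontinuous if it has no continuous representative. The letter $C$ denotes constants that may vary from line to line.

\section{Weak--strong uniqueness in the presence of shocks}

\begin{proof}[Proof of Proposition \ref{prop:ws}]
Both solutions take values in $[\lambda,1/\lambda]$, where $f$ is smooth. Write $b_v=K\ast v$, $R_v=-f(v)(v-\bar v)$ and $Q(v,k)=\sgn(v-k)(f(v)-f(k))$. For every constant $k$,
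\[
\p_t|v-k|+\div(Q(v,k)b_v)\le Q(v,k)\div b_v+\sgn(v-k)R_v ,
\]
and similarly for $u$. We double the variables as in \cite{Kr}, with a spatial mollifier $\varrho_\delta(x-y)$, and let the time mollification tend to zero. With $Q=Q(v(t,x),u(t,y))$, the increment of $\iint\varrho_\delta|v(x)-u(y)|$ between $0$ and a.e.\ $t$ is at most the time integral of
\[
\iint Q\,\nab\varrho_\delta(x-y)\cdot(b_v(x)-b_u(y))+C\iint\varrho_\delta(x-y)\big(|Q|+|R_v(x)-R_u(y)|\big).
\]
Since $|D_yQ|\le C|Du|$ and $\div b_u$ is bounded, an integration by parts in $y$ bounds the first term by
\[
C\iint\varrho_\delta(x-y)|b_v(x)-b_u(y)|\,dx\,d|Du|(y)+C\iint\varrho_\delta|Q| .
\]
The fields are continuous in space, so we may let $\delta\to0$. For $E(t)=\|u(t)-v(t)\|_{L^1}$, this gives
\[
E(t)\le E(0)+C\int_0^t\Big(E+\int|u-v|\,\big(|K|\ast|Du|\big)dx\Big)d\tau .
\]
Split $|K|\le C|x|^{1-d}$ at a radius $r\le1$. The inner part has $L^1$ norm at most $Cr$, so it contributes at most $CNr$. The convolution of the outer part with $|Du|$ is pointwise at most $CN\log(2/r)$, as one sees by summing over dyadic annuli. With $r=\lambda E$ we obtain
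\[
E(t)\le E(0)+C\int_0^tE\log\frac{2}{\lambda E}\,d\tau,
\]
and Osgood's lemma concludes.
\end{proof}

\section{Propagation of the Morrey bound}

\subsection{Statement and approximation scheme}

Short times and small amplitudes will both be reduced to the equation
\begin{equation}\label{eq:aux}
\p_tw+b\cdot\nab F(t,w)=R(t,w),\qquad b=\sigma K\ast w,\qquad 0\le t<S .
\end{equation}
An entropy solution of \eqref{eq:aux} satisfies $\p_t\eta(w)+\div(qb)\le q\div b+\eta'(w)R$ for all convex $\eta\in C^2$, where $\p_wq=\eta'\p_wF$.

\begin{thm}\label{thm:aux}
Let $w_0\in\cC_M$, and let $Y\subset[-2M,2M]$ be a compact interval containing the $1/M$-neighbourhood of the range of $w_0$. Assume that $F$ and $R$ have norm at most $M$ in $C^2([0,S]\times Y)$, and that
\begin{equation}\label{eq:convex}
\p_w^2F(t,\cdot)\ge(S-t)/M .
\end{equation}
There are $S_0,C>0$, depending only on $d$ and $M$, such that for $S\le S_0$ the equation \eqref{eq:aux} has an entropy solution $w\in\mathrm{Lip}([0,S);L^1)$ with values in $Y$, $w(0)=w_0$ and $[w(t)]_\cM\le C$. If $\bar t\le S/2$ and $\bar tS\|\nab w_0\|_{L^\infty}\ge C$, then $w(t)$ is discontinuous for all $t\in(\bar t,S)$.
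\end{thm}

The proof occupies this section. The constants $C$, $C_i$, $r_i$, $V$, and those implicit in $O(\cdot)$, depend only on $d$ and $M$. We first choose a large constant $H=H(d,M)$, then a small $S$, and finally a small $\ep$. The former constants do not depend on $H$.

Let $K_r=K\ast\varrho_r$, where $\varrho_r$ is a radial mollifier supported in $B_r$ and $r\le1/4$. The components of $K$ are harmonic away from the origin, so
\begin{equation}\label{eq:kernel}
K_r=K\ \text{ outside }B_r,\qquad |\nab^jK_r(x)|\le C(|x|+r)^{1-d-j}\quad(j=0,1,2).
\end{equation}
Set $h=\ep^{d+2}$ and consider the times $t_k=kh\le S-\ep$. Starting from $w^0=w_0$, define
\[
b^k=\sigma K_\ep\ast w^k,\qquad F^k=F(t_k,\cdot),\qquad c^k=(F^k)',\qquad\Phi^k(\xi)=\xi+hR(t_k,\xi).
\]
Let $w^{k,*}$ be the value at time $h$ of the Kruzhkov solution of
\begin{equation}\label{eq:step}
\p_tw+b^k\cdot\nab F^k(w)=0,\qquad w|_{t=0}=w^k,
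\end{equation}
and put $w^{k+1}=\Phi^k(w^{k,*})$. By the maximum principle, all values stay in $Y$.

We can write $w^k-w^j=\div J+J_0$ with $|J|+|J_0|\le C|t_k-t_j|$. Using \eqref{eq:kernel}, and comparing $K_\ep$ with $K_r$ for the last bound below, we get
\begin{equation}\label{eq:crude}
\begin{gathered}
|b^k|+|\div b^k|\le C,\qquad |\nab b^k|+h^{-1}|b^{k+1}-b^k|\le C|\log\ep|,\qquad|\nab^2b^k|\le C/\ep,\\
|b^k(x)-b^0(x')|\le C(|x-x'|+t_k+\ep)^{1/2}.
\end{gathered}
\end{equation}
Let $L=4M$. Fix $r_0\le\min(1/M,1/8)$ such that $|b^k(x)-b^j(x')|\le1/(8L)$ for all $j,k$ whenever $|x-x'|\le2r_0$. Let $V$ be a large multiple of the maximal speed $\sup|c^k||b^k|$, and assume $VS\le r_0/100$. With $Z$ as in Definition \ref{def:class}, define
\[
U^k=\{\dist(\cdot,Z)<r_0-Vt_k\},\qquad U^k_{\rm reg}=\{\dist(\cdot,Z)>Vt_k\}.
\]
Let $I^k(x)$ be the closed interval between the essential lower and upper limits of $w^k$ at $x$. The completed graph over $U^k$ is $\Gamma^k=\{(x,\xi):x\in U^k,\ \xi\in I^k(x)\}$.

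We shall construct Borel functions $\Om^k:\Gamma^k\to\R^d$ and prove by induction on $n$ that, for all $k\le n$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item In $U^k_{\rm reg}$, the function $w^k$ is $C^1$ and $|\nab w^k|\le L$.
\item In $U^k$, the measure $\mu^k:=-b^k\cdot Dw^k$ satisfies $\mu^k\ge dx/L$, and
\[
Dw^k=-\om^k\mu^k,\qquad\text{where }\ \om^k(x):=\fint_{I^k(x)}\Om^k(x,\xi)\,d\xi .
\]
Moreover $b^k\cdot\om^k=1$ everywhere in $U^k$.
\item $|\Om^k|\le L$, and $|\Om^k(P)-\Om^k(P')|\le H(|P-P'|+\ep)^\gamma$ for all $P,P'\in\Gamma^k$.
\item Along every ray, $\sum_{k<n}h\ell_k\le S^{1/2}$.
\end{enumerate}
The rays and the quantity $\ell_k$ in (d) are defined in the next two subsections. For $n=0$ we take $\Om^0=\nab w_0/(b^0\cdot\nab w_0)$. By Definition \ref{def:class}, properties (a)--(c) then hold with $2M$ in place of $L$ and a constant $C$ in place of $H$. \emph{From now on we assume (a)--(d) up to the index $n$.}

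\medskip
\textbf{Geometry of the graph.} Consider a ball of radius at most $r_0$ contained in $U^k$, and let $b_*$ be a value of some $b^j$ in this ball. If $|v-b_*|\le5/(8L)$, then $v\cdot\om^k\ge1/4$, so that $-v\cdot Dw^k\ge dx/(4L)$. Hence, in the ball,
\begin{equation}\label{eq:cone}
\min I^k(x)-\max I^k(x+\lambda v)\ge\frac\lambda{4L}\qquad\text{for }\lambda>0,\ |v-b_*|\le\frac1{2L}.
\end{equation}
The level sets are therefore uniformly Lipschitz graphs over $b_*^\perp$. If $\pi$ is the projection onto $b_*^\perp$ along any value of $b^k$ in the ball, two points of $\Gamma^k$ above the ball satisfy
\begin{equation}\label{eq:graph}
|x-x'|\le C\big(|\pi(x-x')|+|\xi-\xi'|\big).
\end{equation}
By the coarea formula, the levels in a set $Y'$ contribute at most $C\rho^{d-1}|Y'|$ to $\mu^k(B_\rho)$. Together with (a), this gives
\begin{equation}\label{eq:morrey}
[w^k]_\cM\le C.
\end{equation}
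In particular, the solution of \eqref{eq:step} stays within $Ch$ of $w^k$ in $L^1$.

\subsection{A commutator estimate}

We omit the index $k$ in this subsection. On $U$, let $\bar c(x)=\fint_{I(x)}c$ be the Rankine--Hugoniot speed, and set
\[
\n=(\bar c,-\om)\in\R^{1+d},\qquad\text{so that}\qquad \n(x)=\fint_{I(x)}\N(x,\xi)\,d\xi,\quad\N=(c(\xi),-\Om).
\]
The function $\N$ satisfies the H\"older bound in (c) with constant $CH$. Consider the measure $\nu=(\nu_0,\dots,\nu_d)=(-b\cdot DF(w),Dw)$ on $\T^d$. By the chain rule, $\nu=\n\mu$ in $U$.

A \emph{dyadic} radius is a number $\rho=2^j\ep\le2d$ with $j\ge0$, and sums over $\rho$ run over these radii. For $x\in U$, define
\[
\cO(x,\rho)=\rho^{1-d}\,|\n(x)\wedge\nu|(B_\rho(x)),\qquad\ell(x)=1+\sum_\rho\cO(x,\rho).
\]
By \eqref{eq:morrey}, $\cO\le C$ and $\ell\le C|\log\ep|$. Furthermore,
\begin{equation}\label{eq:O}
\cO(x,\rho)\le
\begin{cases}
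C\rho&\text{if }B_\rho(x)\subset U_{\rm reg},\\[2pt]
C\rho^{1-d}\int_{B_\rho(x)}|\n(x')-\n(x)|\,d\mu(x')&\text{if }B_\rho(x)\subset U.
\end{cases}
\end{equation}
Let $A^r_j=\sigma K_r\ast\nu_j$ and $A_j=A_j^\ep$. Thus $A_i=\p_ib$ for $1\le i\le d$. We write $\n\wedge A^r$ for the family of vectors $\n_iA^r_j-\n_jA^r_i$, $0\le i,j\le d$.

\begin{lemma}\label{lem:comm}
Let $x\in U$ and let $r\le1/4$ be dyadic. Then $|A^r(x)|\le C\ell(x)$, and
\begin{equation}\label{eq:lip}
|b(x')-b(x)|\le C\ell(x)(|x-x'|+\ep)\quad\text{for all }x'.
\end{equation}
If $x'\in U$ and $|x-x'|\le r$, then
\begin{multline}\label{eq:comm}
|(\n\wedge A)(x)-(\n\wedge A)(x')|\le C\ell(x')|\n(x)-\n(x')|\\
+C\sum_\rho\min(1,r/\rho)\big(\cO(x,\rho)+\cO(x',\rho)\big).
\end{multline}
\end{lemma}

\begin{proof}
We have $\n(x)\wedge A^r=\sigma K_r\ast(\n(x)\wedge\nu)$, so \eqref{eq:kernel} gives $|\n\wedge A^r|(x)\le C\ell(x)$. Note that $|\om|\ge1/C$, because $b\cdot\om=1$. Hence the matrix $(A_1^r,\dots,A_d^r)(x)$ is $O(\ell(x))$ on $\om(x)^\perp$. This matrix is symmetric, and its trace $\sigma(\varrho_r\ast w-\bar w)$ is bounded. It is therefore $O(\ell(x))$ on all of $\R^d$. The bound on $\bar cA^r_i+\om_iA_0^r$ then controls $A_0^r$.

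For \eqref{eq:lip}, we may assume that there is a dyadic $r\le 1/4$ comparable to $|x-x'|+\ep$. The field $\sigma K_r\ast w$ is within $Cr$ of $b$. Its gradient at $x$ is $O(\ell(x))$, and its second derivatives are $O(1/r)$.

For \eqref{eq:comm}, note that $K_{\rho/2}-K_\rho$ is supported in $B_\rho$ and bounded by $C\rho^{1-d}$. Thus
\[
|\n\wedge(A-A^r)|(x)\le C\sum_{\rho\le r}\cO(x,\rho),
\]
and likewise at $x'$. Next, the bound on $\nab K_r$ gives
\[
|\n(x)\wedge(A^r(x)-A^r(x'))|\le C\sum_{\rho\ge r}\frac r\rho\,\cO(x,\rho).
\]
The remaining term is $(\n(x)-\n(x'))\wedge A^r(x')$, which is bounded by the first part of the lemma.
\end{proof}

Let $E=\sigma K_\ep\ast R(t_k,w^k)$, which is bounded in $C^\gamma$. Freezing $w=w^k$ in the flux of \eqref{eq:step} changes $b^{k+1}-b^k$ by $O(h^2\ep^{-d})$. Therefore
\begin{equation}\label{eq:bt}
b^{k+1}-b^k=h(A_0+E)+O(h\ep).
\end{equation}

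\subsection{Transport of the normal through shock mergers}

Equation \eqref{eq:step} is one-dimensional along the flow $\phi_s$ of $b^k$. Near a point of $U^k$, take coordinates $(s,y)$ in which $b^k=\p_s$. By \eqref{eq:cone},
\[
\{w^k>\xi\}=\{s<X(\xi,y)\},\qquad I^k(x)=\{\xi:X(\xi,y)=s\},
\]
where $X$ is Lipschitz, and nonincreasing in $\xi$. By finite speed of propagation, we may truncate $X$ at the ends of the coordinate box, so that it is defined for all $\xi\in Y$.

We recall the classical solution of the one-dimensional problem \cite{BG,Br,NS}. At time $t$, the position $X_t(\cdot,y)$ of the levels is the derivative of the concave envelope of a primitive of $X(\cdot,y)+tc^k$. Let $I_t(\xi,y)$ be the maximal interval containing $\xi$ on which $X_t(\cdot,y)$ is constant. Then $X_t$ is Lipschitz, $I_t$ increases with $t$, and $\p_tX_t=\fint_{I_t}c^k$. Where $I_t$ is a point, $X_t=X+tc^k$. In particular $|\p_\xi X_t|\le|\p_\xi X|$ almost everywhere.

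\begin{lemma}\label{lem:avg}
For $t\ge0$ and a.e.\ $(\xi,y)$, we have $\nab_yX_t(\xi,y)=\fint_{I_t(\xi,y)}\nab_yX(\xi',y)\,d\xi'$.
\end{lemma}

\begin{proof}
By Rademacher's theorem, $X$ and $X_t$ are differentiable at a.e.\ $y$ as maps with values in $L^2(Y)$. Fix such a $y$. The function
\[
\Psi(\xi,\cdot)=\int_{\min Y}^\xi(X_t-X-tc^k)\,d\xi'
\]
is nonnegative. At $y$, it vanishes when $\xi$ is an endpoint of one of the intervals $I_t$, including those reduced to a point. Hence $\nab_y\Psi=0$ there. It follows that $\nab_yX_t-\nab_yX$ has mean zero on each nontrivial $I_t$, and vanishes a.e.\ outside of them. Finally, $\nab_yX_t$ is constant on each nontrivial $I_t$. Indeed, on such an interval, both $\p_{y_i}X_t$ and $-\p_{y_i}X_t$ are limits of nonincreasing functions of $\xi$.
\end{proof}

Up to the Jacobian of the coordinates, $\mu^k$ is the image of $d\xi\,dy$. Property (b) thus says that, for a.e.\ $(\xi,y)$,
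\begin{equation}\label{eq:coord}
\frac{dx}{d\mu^k}=|\p_\xi X|\le L,\qquad\om^k=\nab s-\sum_i\p_{y_i}X\,\nab y_i .
\end{equation}

\textbf{Rays.} To a point $P^k=(x^k,\xi^k)\in\Gamma^k$ we associate
\[
P^{k+1}=\big(\phi_{s_k}(x^k),\,\Phi^k(\xi^k)\big),\qquad s_k=\int_0^h\fint_{I_t}c^k\,dt .
\]
Each point of $\Gamma^{k+1}$ has exactly one predecessor in $\Gamma^k$. This correspondence preserves null sets, since it only relabels $\xi$ in the coordinates $(\xi,y)$. A sequence $(P^k)$ obtained in this way is a \emph{ray}, and $\xi^0$ is its \emph{label}. The map $\xi^0\mapsto\xi^k$ is the same for all rays, and is bi-Lipschitz with constant $2$.

Along a ray, we let $I_k$ be the set of labels corresponding to $I^k(x^k)$, and we set $a_k=|I_k|$ and $\ell_k=\ell(x^k)$. Two rays which occupy the same position stay together afterwards, and $I_k\subset I_{k+1}$. Moreover,
\begin{equation}\label{eq:speed}
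x^{k+1}-x^k=s_kb^k(x^k)+O(h\ep),\qquad|s_k-h\bar c(x^k)|\le Ch(a_{k+1}-a_k).
\end{equation}

\textbf{Definition of $\Om^{k+1}$.} For each ray, put
\[
\hat\om=\big(D\phi_{s_k}(x^k)\big)^{-\top}\om^k(x^k),\qquad\hat\Om=\Om^k(P^k)+\hat\om-\om^k(x^k).
\]
We view these as functions of $\xi^k$ on the interval $I^*=I_h$ of the levels that arrive at $x^{k+1}$. This interval is a disjoint union of intervals $I^k(x)$, and $\Om^k-\om^k$ has mean zero on each of them. Hence
\[
\om^*:=\fint_{I^*}\hat\Om=\fint_{I^*}\hat\om,\qquad b^k(x^{k+1})\cdot\om^*=1 .
\]
The covector $\hat\om$ has the same components as $\om^k$ in the coordinates $(s,y)$. By \eqref{eq:coord} and Lemma \ref{lem:avg}, it follows that $Dw^{k,*}=\om^*\,(b^k\cdot Dw^{k,*})$. We define
\[
\om^{k+1}=\frac{\om^*}{b^{k+1}(x^{k+1})\cdot\om^*},\qquad\Om^{k+1}(P^{k+1})=\om^{k+1}+\frac{\hat\Om-\om^*}{(\Phi^k)'(\xi^k)} .
\]
The denominator in the first formula is $1+O(h|\log\ep|)$. By the change of variable $\xi\mapsto\Phi^k(\xi)$, the vector $\om^{k+1}$ is the average of $\Om^{k+1}$ over $I^{k+1}(x^{k+1})$. So the identities in (b) hold at the index $k+1$.

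\begin{lemma}\label{lem:incr}
Along a ray, for $k\le n$,
\[
|\Om^{k+1}(P^{k+1})-\Om^k(P^k)-hG^k|\le Ch\ell_k\Big(H\ep^\gamma+\frac{a_{k+1}-a_k}\ep\Big),
\]
where, all quantities being evaluated at $P^k$,
\begin{equation}\label{eq:G}
G^k_i=-\om\cdot(\n\wedge A)_{0i}-\om_i\,\om\cdot E-\p_wR\,(\Om_i-\om_i).
\end{equation}
\end{lemma}

\begin{proof}
The increment of $\Om$ equals
\[
(\hat\om-\om^k)+(\om^{k+1}-\om^*)+\big(1/(\Phi^k)'-1\big)(\hat\Om-\om^*).
\]
By \eqref{eq:crude} and \eqref{eq:bt}, its $i$-th component is, up to $O(h\ep)$,
\[
-s_k\,\om^k\cdot A_i-h\,\om^*_i\,\om^*\cdot(A_0+E)-h\,\p_wR\,(\Om^k_i-\om^*_i).
\]
Replacing $s_k$ by $h\bar c$ and $\om^*$ by $\om^k$ gives $hG^k_i$, because $(\n\wedge A)_{0i}=\bar cA_i+\om_iA_0$. We have $|A|\le C\ell_k$, and the first replacement is controlled by \eqref{eq:speed}.

For the second, $\om^k$ and $\om^*$ are, up to $O(\ep)$, the averages of $\Om^k$ over the nested intervals $I^k(x^k)\subset I^*$. The corresponding points of $\Gamma^k$ lie above $B_{Ch}(x^k)$. If $|I^*|\le\ep$, the two averages differ by at most $CH\ep^\gamma$, by (c). Otherwise, they differ by at most $C(a_{k+1}-a_k)/\ep$.
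\end{proof}

\subsection{Neighbouring rays}

A ray is \emph{inner} if $\dist(x^0,Z)<2r_0/3$, and \emph{outer} if $\dist(x^0,Z)>r_0/2$. Every ray is of at least one kind. The ball $B_{r_0/4}(x^k)$ lies in $U^k$ for an inner ray, and in $U^k_{\rm reg}$ for an outer ray. For an inner ray we take $b_*=b^0(x^0)$.

Given two rays $P,P'$, let $z^k=x^k-x'^k$. From \eqref{eq:speed} and \eqref{eq:lip},
\begin{equation}\label{eq:sep}
z^{k+1}-z^k=(s_k-s'_k)\,b^k(x^k)+O\big(h\ell_k(|z^k|+\ep)\big).
\end{equation}

\begin{lemma}\label{lem:dist}
For all $k,l\le n$, we have $|P^k-P'^k|+\ep\le C_1(|P^l-P'^l|+\ep)$.
\end{lemma}

\begin{proof}
Each ray moves by at most $CS$, so we may assume that the distance is always less than $r_0/8$. If $P$ is outer, then $|s_k-s_k'|\le Ch|\xi^k-\xi'^k|$. We conclude from \eqref{eq:sep}, (d) and Gr\"onwall's lemma.

If $P$ is inner, let $\pi_k$ be the projection onto $b_*^\perp$ along $b^k(x^k)$. By \eqref{eq:bt} and Lemma \ref{lem:comm}, $|\pi_{k+1}-\pi_k|\le Ch\ell_k$. By \eqref{eq:graph}, the quantity
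\[
D_k=|\pi_kz^k|+|\xi^k-\xi'^k|+\ep
\]
is comparable to $|P^k-P'^k|+\ep$. Since $\pi_k$ annihilates the first term on the right of \eqref{eq:sep}, we get $|D_{k+1}-D_k|\le Ch\ell_kD_k$. We conclude in the same way.
\end{proof}

Let $J_k(\rho)$ be the smallest interval containing the labels of all points of $\Gamma^k$ above $B_\rho(x^k)$. The next lemma says that the levels found near a ray are soon absorbed in its jump.

\begin{lemma}[Absorption]\label{lem:abs}
There are $r_1,C_2>0$ such that the following holds for every inner ray. If $\ep\le\rho\le r_1$, $j<l\le n$ and
\[
(t_l-t_j)(S-t_l)\,|J_j(\rho)|\ge C_2\rho,
\]
then $J_j(\rho)\subset I_l$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the label of a point above $B_\rho(x^j)$. We claim that
\begin{equation}\label{eq:claim}
\zeta\notin I_l\quad\Longrightarrow\quad\sum_{j\le k<l}h\,(S-t_k)\diam(I_k\cup\{\zeta\})\le C\rho .
\end{equation}
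Suppose $\zeta>\max I_l$, the other case being symmetric. At time $t_l$, the level with label $\zeta$ passes within $\rho+CS$ of $x^l$. By \eqref{eq:cone}, it contains a point $x^l-\lambda b_*$ with $0<\lambda\le C(\rho+S)$. We take $r_1$ and $S$ so small that everything below takes place in $B_{r_0/4}(x^k)$.

Let $P'$ be the ray with label $\zeta$ through that point. By \eqref{eq:cone}, $I'_l$ lies strictly above $I_l$. Since these intervals increase with time, they are disjoint and in the same order at all earlier times. The midpoints of two disjoint intervals are separated by at least half the diameter of their union. So \eqref{eq:convex} gives
\[
s_k'-s_k\ge C^{-1}h\,(S-t_k)\diam(I_k\cup\{\zeta\}).
\]
Put $\Sigma=\sum_{j\le k<l}(s'_k-s_k)$. We sum \eqref{eq:sep} backwards from $z^l=\lambda b_*$. Using (d), we first get $|z^k|\le C(\lambda+\Sigma+\ep)$, and then
\[
|z^j-(\lambda+\Sigma)b_*|\le\frac\Sigma{8L}+CS^{1/2}(\lambda+\Sigma+\ep).
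\]
If $\Sigma$ exceeded a large multiple of $\rho$, every point of $B_\rho(x^j)$ would be of the form $x'^j+(\lambda+\Sigma)v$ with $|v-b_*|\le1/(2L)$. By \eqref{eq:cone}, all labels above this ball would be smaller than $\zeta$, a contradiction. This proves \eqref{eq:claim}.

Now choose $\zeta$ at distance at least $|J_j(\rho)|/3$ from the label of $P$, and apply \eqref{eq:claim} on the first half of $[t_j,t_l]$. If $C_2$ is large, $\zeta$ is absorbed by the middle time, so $a_k\ge|J_j(\rho)|/3$ on the second half. Applying \eqref{eq:claim} on $[t_j,t_l]$ then shows that every $\zeta$ is absorbed by time $t_l$.
\end{proof}

We come to the key estimate. For a sequence $(e_k)$, write $\|e\|^2=\sum_{k\le n}h\,e_k^2$.

\begin{prop}[H\"older regularity in time average]\label{prop:key}
Let $P$ be a ray and $\rho$ a dyadic radius. Let $e_k$ be either $\cO(x^k,\rho)$, or $|\n(x^k)-\n(x'^k)|$ for a ray $P'$ such that $|P^k-P'^k|\le\rho$ for all $k\le n$. Then
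\[
\|e\|\le CHS^{1/4}\rho^\gamma .
\]
\end{prop}

\begin{proof}
Since $e_k\le C$, we may assume $2C_1\rho\le r_1$. If $P$ is outer, then $e_k\le CH\rho^\gamma$, by \eqref{eq:O} and because $\n=\N$ near the ray. We thus suppose that $P$ is not outer. All the rays used below are then inner.

\medskip
\textbf{Decomposition of time.} For $\tau\in\{S,S/2,S/4,\dots\}$ and $\alpha\in2^{\mathbb Z}$, let
\[
\mathcal E=\{k\le n:\ \tau/2<S-t_k\le\tau,\ \ \alpha/2<|J_k(\rho)|\le\alpha\}.
\]
These sets partition the indices, and $h\,\#\mathcal E\le\tau$. By (c) and \eqref{eq:O},
\begin{equation}\label{eq:bad}
e_k\le CH(\alpha+\rho)^\gamma\quad\text{for }k\in\mathcal E.
\end{equation}
Let $k_\pm$ be the extreme elements of $\mathcal E$, and let $p$ be the smallest integer with $ph\ge8C_1C_2\rho/(\tau\alpha)$. Then $ph\le C\rho/(\tau\alpha)$, because $h$ is much smaller than $\ep$. Call $k\in\mathcal E$ \emph{good} if $k_-+2p\le k\le k_+-p$. At most $3p$ indices of $\mathcal E$ are not good.

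\medskip
\textbf{Comparison of the jumps.} Let $k$ be good, and set $I^\pm=I_{k\pm p}$. Lemma \ref{lem:abs}, applied at the times $k_-$ and $k$, gives
\[
|I^-|\ge\alpha/2,\qquad J_k(\rho)\subset I^+.
\]
We also have $|I^+|\le a_{k_+}\le\alpha$.

Consider any ray $P'$ with $x'^k\in B_\rho(x^k)$ and $|x'^{k-p}-x^{k-p}|\le2C_1\rho$. Then $J'_{k-p}(2C_1\rho)\supset I^-$, and Lemma \ref{lem:abs} applied to $P'$ yields
\[
I^-\subset I'_k\subset J_k(\rho)\subset I^+ .
\]
The same inclusions hold for $I_k$. We compare $\n(x^k)$ and $\n(x'^k)$ with the averages of $\N(x^k,\cdot)$ and $\N(x'^k,\cdot)$ over the levels with labels in $I^-$. By (c), these two averages differ by at most $CH\rho^\gamma$. We obtain
\begin{equation}\label{eq:good}
|\n(x^k)-\n(x'^k)|\le CH\Big(\rho^\gamma+\alpha^\gamma\,\frac{a_{k+p}-a_{k-p}}\alpha\Big).
\end{equation}
This applies to the ray $P'$ of the statement.

It also applies to every ray $P'$ with $x'^k\in B_\rho(x^k)$ and label in $I^-$. Indeed, the ray with the same label through $x^{k-p}$ travels with $P$ from that time on. It is within $\rho$ of $P'$ at time $k$, hence within $2C_1\rho$ at time $k-p$ by Lemma \ref{lem:dist}.

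The other labels above $B_\rho(x^k)$ lie in $I^+\setminus I^-$. They contribute at most $C\rho^{d-1}(a_{k+p}-a_{k-p})$ to $\mu^k(B_\rho(x^k))$. At the corresponding points, $\n$ differs from $\n(x^k)$ by at most $CH(\alpha+\rho)^\gamma$. By \eqref{eq:O}, the right-hand side of \eqref{eq:good} therefore bounds $\cO(x^k,\rho)$ as well.

\medskip
\textbf{Summation.} The sequence $a_k$ is nondecreasing, and at most $\alpha$ for $k\le k_+$. Hence the ratios $(a_{k+p}-a_{k-p})/\alpha$ lie in $[0,1]$, and their sum over the good indices is at most $2p$. Using \eqref{eq:bad} for the other indices,
\[
\sum_{k\in\mathcal E}h\,e_k^2\le CH^2\Big(\rho^{2\gamma}h\,\#\mathcal E+\alpha^{2\gamma}\min\Big(\tau,\frac\rho{\tau\alpha}\Big)\Big).
\]
The sum of the last term over $\alpha$ is at most $C\tau(\rho/\tau^2)^{2\gamma}=C\tau^{1/2}\rho^{2\gamma}$. Summing over $\tau$ gives $\|e\|^2\le CH^2S^{1/2}\rho^{2\gamma}$.
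\end{proof}

\subsection{Closing the induction}

We prove (a)--(d) at the index $n+1$.

\medskip
\textbf{Property (d).} Summing Proposition \ref{prop:key} over $\rho$ gives
\begin{equation}\label{eq:ell}
\|\ell\|\le CHS^{1/4}.
\end{equation}
Thus $\sum_{k\le n}h\ell_k\le CHS^{3/4}\le S^{1/2}$ if $S$ is small in terms of $H$.

\medskip
\textbf{Property (c).} Since $\ell_k\le C|\log\ep|$ and $\sum_k(a_{k+1}-a_k)\le C$, the errors in Lemma \ref{lem:incr} add up along a ray to at most
\[
CHS^{1/2}\ep^\gamma+Ch\ep^{-1}|\log\ep|\le CHS^{1/2}\ep^\gamma .
\]
As $|G^k|\le C\ell_k$, we get $|\Om^{n+1}|\le2M+CS^{1/2}\le L$.

Next, take two rays. By Lemma \ref{lem:dist}, and because one step moves a ray by $O(h)$, there is $r=2^j\ep$, comparable to $|P^{n+1}-P'^{n+1}|+\ep$, such that $|P^k-P'^k|\le r$ for all $k\le n$. We may assume $r\le1/4$, since otherwise the bound on $|\Om^{n+1}|$ suffices. From \eqref{eq:G}, Lemma \ref{lem:comm} and (c),
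\begin{multline*}
|G^k-G'^k|\le C(\ell_k+\ell_k')\,|\n(x^k)-\n(x'^k)|\\
+C\sum_\rho\min(1,r/\rho)\big(\cO(x^k,\rho)+\cO(x'^k,\rho)\big)+CHr^\gamma .
\end{multline*}
We multiply by $h$ and sum over $k$. The Cauchy--Schwarz inequality, Proposition \ref{prop:key}, \eqref{eq:ell} and the bound $\sum_\rho\min(1,r/\rho)\rho^\gamma\le Cr^\gamma$ show that the result is at most $CH^2S^{1/2}r^\gamma$. The initial values differ by at most $Cr^\gamma$. Therefore
\[
|\Om^{n+1}(P^{n+1})-\Om^{n+1}(P'^{n+1})|\le C_3(1+H^2S^{1/2})\big(|P^{n+1}-P'^{n+1}|+\ep\big)^\gamma .
\]
We choose $H\ge2C_3$, and then $S$ so small that $H^2S^{1/2}\le1$.

\medskip
\textbf{Property (b).} Only the lower bound on $\mu^{n+1}$ remains. We follow the density $dx/d\mu^k=|\p_\xi X|$ along almost every ray. It does not increase during \eqref{eq:step}. The map $\Phi^k$ multiplies it by $1+O(h)$. The change of field divides it by $b^{k+1}\cdot\om^*$, which is $1+O(h\ell_k)$ by \eqref{eq:bt}. So it stays below $2Me^{CS^{1/2}}\le L$.

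\medskip
\textbf{Property (a).} The backward characteristic from a point of $U^{n+1}_{\rm reg}$ stays in the sets $U^k_{\rm reg}$, where the solution of \eqref{eq:step} is classical. Along it,
\[
|\nab w^{k+1}|\le\big(1+Ch(1+|\nab b^k|)\big)|\nab w^k| .
\]
If it starts within $r_0/2$ of $Z$, it is a ray, and $|\nab b^k|\le C\ell_k$. Otherwise $|\nab b^k|\le|K_\ep|\ast|Dw^k|\le C$, by (a) and \eqref{eq:morrey}. In both cases $|\nab w^{n+1}|\le Me^{CS^{1/2}}\le L$. The induction is complete.

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
We have \eqref{eq:morrey} for all $k$, and $\|w^{k+1}-w^k\|_{L^1}\le Ch$. Along a sequence $\ep\to0$, the piecewise constant interpolants thus converge in $L^1(\T^d)$, locally uniformly in time, to some $w\in\mathrm{Lip}([0,S);L^1)$. By lower semicontinuity, $[w(t)]_\cM\le C$.

The fields $b^k$ converge uniformly to $\sigma K\ast w$, and $\div b^k=\sigma(\varrho_\ep\ast w^k-\overline{w^k})$ converges in $L^1$. Each step \eqref{eq:step} satisfies $\p_t\eta+\div(qb^k)\le q\div b^k$. The map $\Phi^k$ increases $\eta$ by $h\eta'R+O(h^2)$. Summing over the steps and passing to the limit gives the entropy inequalities, and $\eta(w)=\pm w$ gives the equation.

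Finally, assume that $\bar tS\|\nab w_0\|_{L^\infty}$ is large, and let $x^0$ maximize $|\nab w_0|$. Then $x^0\in Z$. For a small $\rho$ independent of $\ep$, we have $|J_0(\rho)|\ge a:=\rho\|\nab w_0\|_{L^\infty}$. Lemma \ref{lem:abs}, with $j=0$ and $t_l\in[\bar t/2,\bar t]$, shows that the ray from $x^0$ carries a jump of size at least $a/2$ at all times $t_k\ge\bar t$. By \eqref{eq:cone}, there are two opposite cones with vertex $x^k$, of fixed opening and length, on which the values of $w^k$ differ by at least $a/2$. This property passes to the limit, so $w(t)$ is discontinuous for $t>\bar t$.
\end{proof}

\section{Uniqueness beyond shocks}

\subsection{Steep data}

\begin{proof}[Proof of Proposition \ref{prop:local}]
With $w=\sigma u$, equation \eqref{eq:noncons} takes the form \eqref{eq:aux} for
\[
F(w)=\sigma f(\sigma w),\qquad R(w)=-\sigma f(\sigma w)(\sigma w-\bar u_0).
\]
The flux $F$ is uniformly convex near the range of $\sigma u_0$, so Theorem \ref{thm:aux} applies with a larger $M$. The resulting function $u$ satisfies
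\begin{equation}\label{eq:mean}
\p_tu+\div(f(u)b)=f(u)\big(\bar u_0-\overline{u(t)}\big).
\end{equation}
Integrating in space and using Gr\"onwall's lemma, we find $\overline{u(t)}=\bar u_0$. The entropy inequalities of \eqref{eq:aux} are then those of \eqref{eq:PDE}. Uniqueness follows from Proposition \ref{prop:ws}.
\end{proof}

\subsection{Continuation past the first singularity}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
We show that $u(t)\in\cC_M$ for all $t<T_*$ close to $T_*$, with $M$ independent of $t$. Constants may now depend on $u$.

\medskip
\textbf{The graph stays regular.} By \eqref{eq:typeI} and interpolation, $\|u(t)\|_{C^\gamma}\le C(T_*-t)^{-\gamma}$. Schauder estimates give $b\in L^1(0,T_*;C^{1,\gamma})$. As in \eqref{eq:crude}, $b$ extends continuously to $[0,T_*]\times\T^d$.

By \eqref{eq:noncons}, the graph of $u$ is transported by the vector field $(f'(\xi)b(t,x),R(\xi))$, where $R(\xi)=-f(\xi)(\xi-\bar u)$. The flow of this field and its inverse are bounded in $C^{1,\gamma}$ near the graph, and their derivatives are continuous up to $T_*$.

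Let $p=(p_x,p_\xi)$ be the conormal to the graph, transported from $(-\nab u_0,1)$. It is a continuous function of $t\in[0,T_*]$ and of the initial point, and $1/C\le|p|\le C$. It is $\gamma$-H\"older on the graph, uniformly in time. For $t<T_*$, we have $u(t)\in C^1$, $p_\xi>0$, and
\begin{equation}\label{eq:conormal}
\nab u=-\frac{p_x}{p_\xi},\qquad\dot p_\xi=-f''(\xi)\,b\cdot p_x-R'(\xi)p_\xi .
\end{equation}

\medskip
\textbf{Transversality.} Assumption \eqref{eq:typeI} means that $p_\xi\ge(T_*-t)/C$. On a trajectory with $p_\xi(T_*)=0$, we thus have $\dot p_\xi(T_*)\le-1/C$. By \eqref{eq:conormal}, $\sigma b\cdot p_x\ge1/C$ there. By compactness, there is $\eta>0$ such that $\sigma b\cdot p_x\ge\eta$ whenever $t\ge T_*-\eta$ and $p_\xi\le2\eta$.

Fix $t\in[T_*-\eta,T_*)$ and let $Z=\{x:p_\xi\le\eta\}$. Outside $Z$ we have $|\nab u|\le C$. On $\{p_\xi\le2\eta\}$ we have
\[
-\sigma b\cdot\nab u\ge\frac\eta{p_\xi}\ge\frac{1+|\nab u|}C,
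\]
and $\nab u/|\nab u|=-p_x/|p_x|$ is H\"older continuous on the graph.

It remains to see that $\{p_\xi\le2\eta\}$ contains a uniform neighbourhood of $Z$. A segment from $Z$ to $\{p_\xi>2\eta\}$ contains a subsegment along which $p_\xi$ goes from $\eta$ to $2\eta$ while staying between these values. On this subsegment $|\nab u|\le C$. The H\"older bound on $p$ then forces its length to be at least $1/C$. Hence $u(t)\in\cC_M$.

\medskip
\textbf{Conclusion.} We may assume $u\ge1/M$. Let $T$ be given by Proposition \ref{prop:local}, and put $\delta=T/2$. Restarting from a time $t_0<T_*$ close to $T_*$, we obtain an entropy solution on $[0,T_*+\delta)$ with bounded seminorm $[u(t)]_\cM$. By Proposition \ref{prop:ws} it is the only one, and in particular it does not depend on $t_0$. Since $T_*$ is maximal, the local theory of \cite[Proposition 1.5]{CE} shows that $\|\nab u(t_0)\|_{L^\infty}$ is unbounded as $t_0\to T_*$. The last assertion of Proposition \ref{prop:local} then gives the discontinuity of $u(t)$ for every $t\in(T_*,T_*+\delta)$.
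\end{proof}

\subsection{Global uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The total displacement caused by a small, exponentially decaying field is small. This allows us to map $[0,\infty)$ onto a short time interval. Let
\[
\kappa=\bar u^m,\qquad\Theta=\theta e^{-\kappa t},\qquad s=\frac{\theta-\Theta}\kappa,\qquad S=\frac\theta\kappa .
\]
Then $ds=\Theta\,dt$ and $\Theta=\kappa(S-s)$. Write $u=\bar u+\sigma\Theta w$. In the time variable $s$, equation \eqref{eq:noncons} becomes \eqref{eq:aux} with
\[
F(s,w)=\int_0^wf'(\bar u+\sigma\Theta z)\,dz,\qquad R(s,w)=-\sigma wF(s,w),\qquad w_0=\sigma v .
\]
For small $\theta$, the functions $F$ and $R$ are bounded in $C^2([0,S]\times[-M-1,M+1])$, uniformly in $\theta$. Moreover,
\[
\p_w^2F=\Theta\,|f''(\bar u+\sigma\Theta w)|\ge(S-s)/C .
\]
Hence Theorem \ref{thm:aux} applies with a larger $M$, independent of $\theta$, as soon as $\theta\le\theta_0$.

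The entropy inequalities extend to entropies depending smoothly on time, as one sees by freezing them on short intervals. They are therefore preserved by our change of unknown. As in \eqref{eq:mean}, the mean of $u$ is constant. So $u$ is an entropy solution of \eqref{eq:PDE} on $[0,\infty)$, with $[u(t)]_\cM\le C\Theta$. It is unique by Proposition \ref{prop:ws}. Finally, the last assertion of Theorem \ref{thm:aux}, used at the time $s=S/2$, shows that $u(t)$ is discontinuous for all $t>\kappa^{-1}\log2$ whenever $\|\nab v\|_{L^\infty}\ge C\theta^{-2}$.
\end{proof}

\end{document}
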